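\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Magma dynamics in higher dimensions]{Global well-posedness for the equations of magma dynamics in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study McKenzie's equations for a partially molten rock in a horizontal layer of dimension $d\ge2$. We first assume that the compaction viscosity is not integrable at zero porosity, as for the usual law in $1/\phi$. We show that every H\"older continuous porosity with values in $]0,1[$ then generates a unique global solution, which keeps its regularity. This condition is sharp among power laws: for a viscosity in $\phi^{-m}$ with $m<1$, we construct H\"older data for which the pores close in finite time. We also prove that the scalar magma equation with $m=1$ is globally well-posed on $\R^d$, with polynomial bounds. No smallness or symmetry is assumed. The global results adapt the entropy and positivity method developed for the classical Boussinesq system.
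\end{abstract}
\maketitle

\section{Introduction}
The migration of melt in the Earth's mantle is commonly described by the equations that D. McKenzie \cite{McK} introduced in 1984 (see also the book \cite{Katz}). The rock is a viscous permeable matrix whose pores contain a lighter fluid. For incompressible phases, constant shear viscosity and no melting, the dimensionless system reads
\begin{equation}\label{MK}
\left\{\begin{array}{l}
\phi_t=\nabla\cdot\big((1-\phi)u\big),\\[1mm]
\nabla\cdot u=\nabla\cdot\big(k(\phi)\nabla p\big),\\[1mm]
\nabla p=\Delta u+\nabla\big((\xi(\phi)-1)\nabla\cdot u\big)-(1-\phi)e_d .
\end{array}\right.
\end{equation}
Here $\phi\in\,]0,1[$ is the porosity, $u$ is the velocity of the matrix, and $p$ is the excess of the melt pressure over its hydrostatic value. The vector $e_d$ points upward and we write $z=x_d$. The permeability $k$ and the compaction viscosity $\xi$ (the bulk viscosity plus $4/3$ of the shear viscosity) are usually given by
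\begin{equation}\label{power}
k(\phi)=k_0\phi^n,\qquad \xi(\phi)=\xi_0\phi^{-m}+\tfrac43,\qquad k_0,\xi_0>0 .
\end{equation}
Typically $n\in[2,3]$. McKenzie worked with $m=0$, whereas homogenization supports the now standard value $m=1$ \cite{SSW10}. For small porosity and negligible shear, \eqref{MK} reduces \cite{SS,BL,Spi} to the \emph{magma equation}
\begin{equation}\label{magma}
\phi_t+\partial_z(\phi^n)-\nabla\cdot\big(\phi^n\nabla(\phi^{-m}\phi_t)\big)=0 .
\end{equation}
Both models degenerate when $\phi$ vanishes. The main obstacle to a global theory is that this could happen in finite time.

In dimension one, Simpson, Spiegelman and Weinstein \cite{SSW} proved that \eqref{magma} is locally well-posed for $\phi-1\in H^1$. They obtained global solutions for small data, and for large data in a restricted range of exponents, and they conjectured global existence for $(n,m)=(3,0)$. Their bounds on $\phi$ come from a conserved functional at the $H^1$ level, which gives no pointwise control when $d\ge2$. Global results for related one-dimensional filtration problems can be found in \cite{TP}. For $d\geq2$, Ambrose, Simpson, Wright and Yang \cite{ASWY} proved local well-posedness of \eqref{magma} with $m=0$ for smooth data. Bachmayr, Boisser\'ee and Kreusser \cite{BBK} obtained local solutions of a poroviscoelastic variant with discontinuous porosity, and the last two equations of \eqref{MK} with prescribed $\phi$ are studied in \cite{AHT}. To our knowledge, no global well-posedness result for large data was available in dimension two or three, either for \eqref{MK} or for \eqref{magma}.

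Our starting point is the proof by Molinet, Talhouk and Zaiter \cite{MTZ}, after Schonbek \cite{Sch} and Amick \cite{Ami}, of global well-posedness for the classical Boussinesq system
\[
\zeta_t+((1+\zeta)u)_x=0,\qquad u_t+\zeta_x+uu_x-u_{xxt}=0 .
\]
It has three ingredients. A convex entropy of the hyperbolic part survives the regularization. The positive inverse of $1-\partial_x^2$ gives a pointwise formula for $u_{xt}$, which is then integrated in time. Finally, the sign of $1+\zeta$ turns this formula into bounds in the sup norm.

For \eqref{magma} with $m=1$, each ingredient has a counterpart in every dimension: the entropy \eqref{entropy}, the formula \eqref{Zt}, and a gradient estimate for positive functions in the spirit of Cheng and Yau \cite{CY}. For \eqref{MK} the porosity is bounded, so no entropy is needed. There we apply the order-preserving inversion to the pressure. This yields a universal bound on the compaction pressure $\xi(\phi)\nabla\cdot u$, however degenerate $k(\phi)$ may be.

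Several other ideas are borrowed. The Helmholtz splitting of \eqref{MK} is used in \cite{Spi}, and $\xi\nabla\cdot u-p$ is the effective viscous flux of compressible fluids \cite{Lions}. The local theory is a Lagrangian ODE argument as in \cite{EM}, and regularity is propagated by the logarithmic argument of \cite{BKM}. The use of a cusp with small H\"older exponent to produce a singularity is inspired by \cite{EJ}.

\subsection{Statement of the main results}
We consider \eqref{MK} in the layer $\Omega=\T^{d-1}\times\,]0,1[$, where $d\ge2$, $\T=\R/L\Z$ and $L>0$. The walls are impermeable and free of tangential stress:
\begin{equation}\label{BC}
u_d=0,\qquad \partial_zu_i=0\ \ (i<d),\qquad \partial_zp=0\qquad\text{on }\partial\Omega .
\end{equation}
Throughout, we assume that
\begin{equation}\label{hyp}
k,\xi\in C^\infty(]0,1[),\qquad k>0,\qquad \xi_*:=\inf\xi>0 .
\end{equation}
For $\alpha\in\,]0,1[$ we set
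\[
\mathcal U^\alpha=\{\phi\in C^\alpha(\Ob):0<\phi<1\text{ on }\Ob\},\qquad
\mathcal V=\{v\in H^1(\Omega)^d: v_d=0\text{ on }\partial\Omega\}.
\]

\begin{definition}\label{def}
A solution of \eqref{MK}, \eqref{BC} on $[0,T]$ with datum $\phi_0\in\mathcal U^\alpha$ is a triple
\[
\phi\in C([0,T]\times\Ob)\cap L^\infty(]0,T[;C^\alpha),\qquad (u,p)\in C([0,T];\mathcal V\times H^1),
\]
with $0<\phi<1$, $\phi(0)=\phi_0$ and $\int u_i=0$ for $i<d$, such that the first equation of \eqref{MK} holds in the sense of distributions and, at each time,
\begin{align}
\int k(\phi)\nabla p\cdot\nabla\theta+(\nabla\cdot u)\,\theta&=0\quad\forall\theta\in H^1(\Omega),\label{W1}\\
\int\nabla u:\nabla v+\big((\xi(\phi)-1)\nabla\cdot u-p\big)\nabla\cdot v+(1-\phi)v_d&=0\quad\forall v\in\mathcal V.\label{W2}
\end{align}
Pressures that differ by a function of time are identified.
\end{definition}

\begin{definition}
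The problem is globally well-posed in $C^\alpha$ if, for all $T>0$ and $\phi_0\in\mathcal U^\alpha$, it has exactly one solution on $[0,T]$, and if $\phi_0\mapsto\phi$ is continuous from $\mathcal U^\alpha$ into $C([0,T];C^{\alpha'})$ for every $\alpha'<\alpha$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{hyp} and
\begin{equation}\label{osgood}
\int_0^{1/2}\xi(s)\,ds=+\infty .
\end{equation}
Then \eqref{MK}, \eqref{BC} is globally well-posed in $C^\alpha$ for every $\alpha\in\,]0,1[$. Moreover $|\xi(\phi)\nabla\cdot u|\le C_0$, where $C_0$ depends only on $\Omega$. If $\phi_0\in C^{j,\alpha}(\Ob)$ for some $j\geq0$, then $(\phi,u,p)$ is bounded in $C^{j,\alpha}\times C^{j+1,\alpha}\times C^{j+1,\alpha}$ on bounded time intervals.
\end{theorem}

For the laws \eqref{power}, condition \eqref{osgood} means $m\ge1$. This threshold is exact.

\begin{theorem}\label{closing}
Assume \eqref{power} with $n>0$ and $0\le m<1$. There is $\alpha_*>0$ such that, for every $\alpha\in\,]0,\alpha_*]$, some $\phi_0\in\mathcal U^\alpha$ generates a solution with finite maximal time $T^*$, and $\min_{\Ob}\phi(t)\to0$ as $t\to T^*$.
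\end{theorem}

For the scalar equation we set $\mathcal X^j=H^1(\R^d)\cap C^{j,\alpha}(\R^d)$, where the H\"older norm includes the sup norm.

\begin{theorem}\label{scalar}
Let $d\ge1$, $m=1$, $n>1$, $\alpha\in\,]0,1[$ and $j\ge2$. For every $\phi_0>0$ with $\ln\phi_0\in\mathcal X^j$, equation \eqref{magma} has a unique solution with $\phi(0)=\phi_0$ and $\ln\phi\in C^1(\R_+;\mathcal X^j)$. It depends continuously on the datum and satisfies, for some $C=C(d,n,\phi_0)$,
\begin{equation}\label{poly}
C^{-1}(1+t)^{-\frac2{n-1}}\le\phi(t,x)\le C(1+t)^d,\qquad|\nabla\ln\phi(t,x)|\le C(1+t).
\end{equation}
\end{theorem}

\begin{remark}
The data in Theorem \ref{closing} are only H\"older continuous. We do not decide whether the pores can close from smooth data when $m<1$ and $d\ge2$. The proof of Theorem \ref{main} uses that the shear viscosity is constant.
\end{remark}

\section{Notations and preliminary}
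\subsection{Notations and function spaces}
Constants $C,c>0$ may change from line to line, and $a\sim b$ means $cb\le a\le Cb$. Integrals are over the whole spatial domain unless otherwise indicated. In $\Omega$, $|x-y|$ denotes the periodic distance, and $\Omega_r(x)=\{y\in\Omega:|x-y|<r\}$. We write $[f]_\alpha$ for the H\"older seminorm and $C^\alpha=C^{0,\alpha}$, and we set $r_0=\min(1,L)/8$.

By \emph{reflection} we mean the extension across $\partial\Omega$ to the torus $\T^{d-1}\times\R/2\Z$. It is odd for the last component of a vector field, and even for scalars and for the other components. Reflection and Fourier series give
\begin{equation}\label{helm}
\int\nabla\nabla\theta:\nabla v=\int\Delta\theta\;\nabla\cdot v\qquad\text{for }v\in\mathcal V,\ \theta\in H^2_N,
\end{equation}
where $H^2_N=\{\theta\in H^2(\Omega):\partial_z\theta=0\text{ on }\partial\Omega\}$. Note that $\nabla H^2_N\subset\mathcal V$, and that $\Delta H^2_N$ is the space of $L^2$ functions with zero mean.

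\subsection{Some preliminary estimates}
Let $w\in H^1(\Omega)$ be a weak solution of
\[
-\nabla\cdot(A\nabla w-F)+bw=f ,
\]
with $A$ symmetric, bounded and uniformly elliptic. On $\partial\Omega$ we impose either $w=0$ or $(A\nabla w-F)\cdot e_d=0$. We use the following classical facts (see \cite[Chapters 6 and 8]{GT} and \cite{Lie}).
\begin{enumerate}
\item \emph{Schauder estimates.} If $A,F\in C^{j,\alpha}$ and $b,f\in C^{j-1,\alpha}$ (read $L^\infty$ if $j=0$), then
\begin{equation}\label{schauder}
\|w\|_{C^{j+1,\alpha}}\le C\big(\|w\|_{L^2}+\|F\|_{C^{j,\alpha}}+\|f\|_{C^{j-1,\alpha}}\big).
\end{equation}
The constant is controlled by the ellipticity and by the norms of $A$ and $b$. The interior version, on unit balls, gives the same bound on $\R^d$.
\item \emph{De Giorgi--Nash--Moser estimates.} Let $A=aI$, $F=0$ and $b=0$, with the Neumann condition. For $x'\in\Omega_{r/2}(x)$,
\begin{equation}\label{DG}
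|w(x')-w(x)|\le C\Big(\frac{|x'-x|}r\Big)^{\beta}\Big(\osc_{\Omega_r(x)}w+\frac{r^2\|f\|_{L^\infty}}{\inf_{\Omega_r(x)}a}\Big).
\end{equation}
Here $C$ and $\beta>0$ depend only on $d$ and on the ratio $\sup a/\inf a$ over $\Omega_r(x)$. Nonnegative local solutions with $f=0$ satisfy Harnack's inequality, with the same dependence on $a$.
\end{enumerate}
On a torus we also use the Calder\'on--Zygmund estimates in $L^q$, $1<q<\infty$. For $f$ with zero mean we have in addition
\begin{equation}\label{log}
\|\nabla^2\Delta^{-1}f\|_{L^\infty}\le C_\beta\big(1+\|f\|_{L^\infty}\ln(e+\|f\|_{C^\beta})\big),\qquad0<\beta<1 .
\end{equation}
This follows by cutting the Littlewood--Paley decomposition of $f$ at the frequency $(e+\|f\|_{C^\beta})^{1/\beta}$.

The next two propositions are proved in the Appendix. The second is close to the results of \cite{FKS} on degenerate equations.

\begin{proposition}\label{grad}
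If $\chi\in C^2(\R^d)$ is positive and $|\Delta\chi|\le\Lambda^2\chi$ for some $\Lambda>0$, then $|\nabla\chi|\le C_d\Lambda\chi$.
\end{proposition}

\begin{proposition}\label{degen}
Let $y\in\Omega$ be at distance at least $r_0$ from $\partial\Omega$. Let $a\in C(\Ob)$ be positive and satisfy, for some $K\ge1$,
\begin{equation}\label{weight}
K^{-1}|x-y|^{1/2}\le a(x)\le K,\qquad a(x)\le Ka(x')\ \text{ if }|x-y|\le4|x'-y| .
\end{equation}
There are $\beta\in\,]0,1/2]$ and $C$, depending only on $K$ and $\Omega$, such that every bounded weak solution of $-\nabla\cdot(a\nabla w)=f$ with the Neumann condition satisfies
\[
\|w\|_{C^\beta}\le C\big(\|w\|_{L^\infty}+\|f\|_{L^\infty}\big).
\]
\end{proposition}

\section{Local existence}
In this section we only assume \eqref{hyp}.

\subsection{Reduction of the Stokes--Darcy system}
Given $\phi\in\mathcal U^\alpha$, we define $H$, $p$ and $u$ successively by the Lax--Milgram theorem. With $\int H=0$ and $\int u_i=0$ for $i<d$, they solve
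\begin{align}
\int\nabla H\cdot\nabla\theta&=\int(1-\phi)\partial_z\theta&&\forall\theta\in H^1,\label{E1}\\
\int k(\phi)\nabla p\cdot\nabla\theta+\frac{p+H}{\xi(\phi)}\,\theta&=0&&\forall\theta\in H^1,\label{E2}\\
\int\nabla u:\nabla v&=\int(D-H)\nabla\cdot v-(1-\phi)v_d&&\forall v\in\mathcal V,\label{E3}
\end{align}
where
\[
P:=p+H,\qquad D:=P/\xi(\phi).
\]
Problem \eqref{E3} consists of $d-1$ scalar Neumann problems and one Dirichlet problem.

\begin{lemma}\label{red}
Up to a constant in $p$, the pair $(u,p)$ is the only solution of \eqref{W1}--\eqref{W2} with $\int u_i=0$ for $i<d$, and $\nabla\cdot u=D$. If $\phi\in C^{j,\alpha}$, then $H,p,u\in C^{j+1,\alpha}$, with bounds that depend only on $\|\phi\|_{C^{j,\alpha}}$ and on a compact subset of $]0,1[$ containing the range of $\phi$. Moreover, with constants independent of $\phi$,
\begin{gather}
\|H\|_{C^{1/2}}\le C,\qquad\|u\|_{L^\infty}\le C(1+\|D\|_{L^\infty}),\label{Hu}\\
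\|\nabla u\|_{L^\infty}\le C_\beta\big(1+\|D\|_{L^\infty}\ln(e+\|D\|_{C^\beta})\big),\qquad0<\beta\le\alpha .\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
For $\theta\in H^2_N$, \eqref{E1} gives $\int(1-\phi)\partial_z\theta=-\int H\Delta\theta$. Taking $v=\nabla\theta$ in \eqref{E3} and using \eqref{helm}, we find $\int(\nabla\cdot u-D)\Delta\theta=0$. Both $\nabla\cdot u$ and $D$ have zero mean, the latter by \eqref{E2} with $\theta=1$. Hence $\nabla\cdot u=D$. Since $(\xi-1)D-p=H-D$, equations \eqref{E2}--\eqref{E3} are then exactly \eqref{W1}--\eqref{W2}.

Conversely, let $(u,p)$ solve \eqref{W1}--\eqref{W2}. The choice $v=\nabla\theta$ gives
\[
\int\big(\xi(\phi)\nabla\cdot u-p-H\big)\Delta\theta=0 .
\]
After adding a constant to $p$ we thus have $\xi(\phi)\nabla\cdot u=p+H$, and \eqref{E2}--\eqref{E3} follow.

The regularity statement is \eqref{schauder}, applied to the three problems in turn. Since $|1-\phi|\le1$, reflection and the Calder\'on--Zygmund estimate bound $H$ in every $W^{1,q}$, $q<\infty$. Let $U\in H^2_N$ solve $\Delta U=D$. By \eqref{helm} and \eqref{E3}, the field $w=u-\nabla U$ satisfies
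\[
\int\nabla w:\nabla v=\int\big(\nabla H-(1-\phi)e_d\big)\cdot v\qquad\forall v\in\mathcal V .
\]
By reflection, $w$ is bounded in every $W^{2,q}$, hence in $C^1$. Also $\|\nabla U\|_{L^\infty}\le C\|D\|_{L^\infty}$, and \eqref{log} applies to the even extension of $D$. This proves \eqref{Hu} and \eqref{lip}.
\end{proof}

From now on $p$ is normalized by \eqref{E2}.

\subsection{Local well-posedness of \eqref{MK}}
\begin{proposition}\label{local}
Every $\phi_0\in\mathcal U^\alpha$ generates a unique maximal solution, on an interval $[0,T^*[$. Let $X(t,\cdot)$ be the flow of $u$. Then $(X,\phi\circ X)$ is $C^1$ in time with values in $C^{1,\alpha}\times C^\alpha$. On compact subintervals of $[0,T^*[$, it depends continuously on $\phi_0$ in this space. If $T^*<\infty$, then either $\phi$ leaves every compact subset of $]0,1[$, or $\|\phi(t)\|_{C^\alpha}$ is unbounded on $[0,T^*[$.
\end{proposition}

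\begin{proof}
$\bullet$ \emph{Existence.} Consider the Banach space of pairs $(Y,\varphi)\in C^{1,\alpha}(\Ob)^d\times C^\alpha(\Ob)$ with $Y_d=0$ on $\partial\Omega$. Let $\mathcal O$ be the open subset where $X=\mathrm{id}+Y$ is an orientation preserving diffeomorphism of $\Ob$ and $0<\varphi<1$. For $(Y,\varphi)\in\mathcal O$, solve \eqref{E1}--\eqref{E3} with $\phi=\varphi\circ X^{-1}$, and denote composition with $X$ by a tilde.

Let $M$ be the inverse of the Jacobian matrix of $X$, let $J$ be the Jacobian determinant, and put $A=JMM^T$. Changing variables, we obtain
\begin{align*}
\int A\nabla\tilde H\cdot\nabla\theta&=\int J(1-\varphi)(M^T\nabla\theta)_d,\\
\int k(\varphi)A\nabla\tilde p\cdot\nabla\theta+\frac{J\tilde p}{\xi(\varphi)}\theta&=-\int\frac{J\tilde H}{\xi(\varphi)}\theta,\\
\int A\nabla\tilde u_i\cdot\nabla\theta&=\int J(\tilde D-\tilde H)(M^T\nabla\theta)_i-\delta_{id}J(1-\varphi)\theta .
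\end{align*}
Here $\theta\in H^1$, except for $i=d$, where $\theta$ and $\tilde u_d$ lie in $H^1_0$. The normalizations are $\int J\tilde H=0$ and $\int J\tilde u_i=0$ for $i<d$.

The coefficients of these problems are locally Lipschitz functions of $(Y,\varphi)$ with values in $C^\alpha$. We apply the energy estimate and \eqref{schauder} to differences of solutions, one problem after the other. It follows that $\tilde H$, $\tilde p$ and $\tilde u$ are locally Lipschitz with values in $C^{1,\alpha}$. The Cauchy--Lipschitz theorem therefore applies in $\mathcal O$ to
\begin{equation}\label{ode}
Y_t=\tilde u,\qquad\varphi_t=(1-\varphi)\tilde D,\qquad(Y,\varphi)(0)=(0,\phi_0).
\end{equation}
Since $J_t=J\tilde D$, the second equation means that $(1-\varphi)J=1-\phi_0$. This is the Lagrangian form of the first equation of \eqref{MK}. Hence $\phi=\varphi\circ X^{-1}$ is a solution.

$\bullet$ \emph{Uniqueness.} For a solution in the sense of Definition \ref{def}, Lemma \ref{red} bounds $u$ in $C^{1,\alpha}$, so its flow is bounded in $C^{1,\alpha}$. The continuity equation with a Lipschitz field tangent to the boundary has only one bounded solution, and it is given by $(1-\varphi)J=1-\phi_0$. Thus \eqref{ode} holds pointwise, with right-hand sides bounded in $C^{1,\alpha}\times C^\alpha$. Consequently $(Y,\varphi)$ is Lipschitz in time with values in $\mathcal O$, and it is the solution of \eqref{ode}.

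$\bullet$ \emph{Continuation.} Suppose that $T^*<\infty$ and that neither alternative occurs. Then $u$, $X$ and $X^{-1}$ stay bounded in $C^{1,\alpha}$, and the right-hand side of \eqref{ode} stays bounded. So $(Y,\varphi)$ has a limit in $\mathcal O$ as $t\to T^*$, which contradicts maximality.
\end{proof}

\subsection{Local well-posedness of \eqref{magma}}\label{locscal}
Let $m=1$ and $\psi=\ln\phi$. Equation \eqref{magma} becomes $\psi_t=P$, where $P\in H^1(\R^d)$ is the solution of
\begin{equation}\label{Pscal}
\int\phi^n\nabla P\cdot\nabla\theta+\phi P\theta=\int(\phi^n-1)\partial_z\theta\qquad\forall\theta\in H^1(\R^d).
\end{equation}
The Lax--Milgram theorem and \eqref{schauder} give, for $0\le i\le j$,
\[
\|P\|_{H^1}\le C(\|\psi\|_{L^\infty})\|\psi\|_{L^2},\qquad\|P\|_{C^{i+1,\alpha}}\le C(\|\psi\|_{C^{i,\alpha}})(1+\|P\|_{L^2}).
\]
The same estimates for differences show that $\psi\mapsto P$ is locally Lipschitz on $\mathcal X^j$. There is thus a unique maximal solution $\psi\in C^1([0,T^*[;\mathcal X^j)$, which depends continuously on $\psi(0)$.

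Suppose that $T^*<\infty$ and that $\psi$ stays bounded in $W^{1,\infty}$. The first estimate and Gronwall's lemma bound $\psi$ in $H^1$. The second then bounds it successively in $C^{1,\alpha},\dots,C^{j,\alpha}$, and the solution can be continued. Hence
\begin{equation}\label{critscal}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|\psi(t)\|_{W^{1,\infty}}=\infty .
\end{equation}

\section{A priori estimates and global existence}
\subsection{The system \eqref{MK}}
The central estimate does not depend on the constitutive laws.

\begin{proposition}\label{pressure}
There is $C_0=C_0(\Omega)$ such that $\|p\|_{L^\infty}\le C_0$ and $\|P\|_{L^\infty}\le C_0$ for every $\phi\in\mathcal U^\alpha$.
\end{proposition}

\begin{proof}
Let $l=\max(-H)$ and take $\theta=(p-l)_+$ in \eqref{E2}. Since $p+H\ge p-l$, we get
\[
\int k(\phi)|\nabla(p-l)_+|^2+\frac{(p-l)_+^2}{\xi(\phi)}\le0 .
\]
Thus $p\le\max(-H)$. In the same way $p\ge\min(-H)$, and \eqref{Hu} concludes the proof.
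\end{proof}

Let $\Psi$ be a primitive of $\xi(s)/(1-s)$ on $]0,1[$, and set $\psi=\Psi(\phi)$. The second equation of \eqref{ode} integrates to
\begin{equation}\label{duh}
\psi(t,X(t,x))=\psi_0(x)+\int_0^tP(s,X(s,x))\,ds .
\end{equation}
In particular,
\begin{equation}\label{lin}
\|\psi(t)\|_{L^\infty}\le\|\psi_0\|_{L^\infty}+C_0t .
\end{equation}
We now show that the closing of the pores is the only possible singularity.

\begin{proposition}\label{crit}
Assume \eqref{hyp}. If $T^*<\infty$, then $\inf_{[0,T^*[\times\Omega}\phi=0$.
\end{proposition}

\begin{proof}
Suppose that this infimum is positive. Since $\xi\ge\xi_*$, we have $\Psi(s)\to+\infty$ as $s\to1$. By \eqref{lin}, $\phi$ therefore stays in a compact subset of $]0,1[$. In this proof, constants may depend on this subset, on $\phi_0$ and on $T^*$.

$\bullet$ \emph{H\"older bound on the pressure.} We have $-\nabla\cdot(k(\phi)\nabla p)=-D$, with $|D|\le C_0/\xi_*$ and $k(\phi)\sim1$. By \eqref{DG}, Proposition \ref{pressure} and \eqref{Hu}, there is $\beta\in\,]0,\alpha]$ such that
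\[
\|P(t)\|_{C^\beta}\le C\qquad\text{for }t<T^* .
\]
No regularity of $\phi$ has been used here.

$\bullet$ \emph{Lipschitz bound on the velocity.} Let $V(t)=\int_0^t\|\nabla u\|_{L^\infty}$. For $s\le t$,
\[
|X(s,x)-X(s,x')|\le e^{V(t)}|X(t,x)-X(t,x')| .
\]
Hence \eqref{duh} gives, for $0<\gamma\le\alpha$,
\begin{equation}\label{hold}
[\psi(t)]_\gamma\le e^{V(t)}\Big([\psi_0]_\gamma+\int_0^t[P(s)]_\gamma\,ds\Big).
\end{equation}
With $\gamma=\beta$ we obtain $\|\phi(t)\|_{C^\beta}+\|D(t)\|_{C^\beta}\le Ce^{V(t)}$. Then \eqref{lip} gives $V'\le C(1+V)$. So $V$ is bounded, and $\phi$ is bounded in $C^\beta$.

$\bullet$ \emph{Conclusion.} Lemma \ref{red}, used with the exponent $\beta$, bounds $P$ in $C^{1,\beta}$. Now \eqref{hold} with $\gamma=\alpha$ bounds $\phi$ in $C^\alpha$. This contradicts Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{osgood} says that $\Psi(s)\to-\infty$ as $s\to0$. By \eqref{lin}, $\phi$ is bounded away from zero on bounded time intervals, so $T^*=\infty$ by Proposition \ref{crit}. The bound on $\xi(\phi)\nabla\cdot u=P$ is Proposition \ref{pressure}.

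If the data converge in $\mathcal U^\alpha$, Proposition \ref{local} shows that $\phi=\varphi\circ X^{-1}$ converges uniformly on $[0,T]\times\Ob$ and stays bounded in $C^\alpha$. Interpolation gives convergence in $C([0,T];C^{\alpha'})$.

Finally let $\phi_0\in C^{j,\alpha}$, and assume that $\phi$ is bounded in $C^{i-1,\alpha}$ on $[0,T]$ for some $1\le i\le j$. By Lemma \ref{red}, $P$ and $u$ are bounded in $C^{i,\alpha}$, and hence so are $X$ and $X^{-1}$. Formula \eqref{duh} then bounds $\phi$ in $C^{i,\alpha}$. We conclude by induction and a last use of Lemma \ref{red}.
\end{proof}

\subsection{The magma equation}
On $\R^d$ the porosity is not bounded a priori and gravity has no bounded potential, so Proposition \ref{pressure} is not available. We follow instead the three steps of \cite{MTZ}. Let $\psi=\ln\phi$ be the solution from Subsection \ref{locscal}, and set
\[
\mathcal G(\phi)=\frac{\phi^{1-n}-1}{n(n-1)}+\frac{\phi-1}{n} .
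\]
We have $\mathcal G(1)=\mathcal G'(1)=0$ and $\mathcal G''(\phi)=\phi^{-n-1}$. Thus $\mathcal G$ is a nonnegative convex entropy for $\phi_t+\partial_z(\phi^n)=0$. In the limit $n\to0$ it becomes Schonbek's function $\phi\ln\phi-\phi+1$. The following conservation law is well known when $d=1$ (see \cite{Har,SSW}).

\begin{lemma}\label{cons}
The quantity
\begin{equation}\label{entropy}
\mathcal E=\int\frac12|\nabla\psi|^2+\mathcal G(\phi)
\end{equation}
is constant on $[0,T^*[$.
\end{lemma}

\begin{proof}
In \eqref{Pscal} take $\theta=\mathcal G'(\phi)\in H^1$, whose gradient is $\phi^{-n}\nabla\psi$. Since $P=\psi_t$ and $\phi P=\phi_t$, we obtain
\[
\frac{d\mathcal E}{dt}=\int(1-e^{-n\psi})\partial_z\psi=\int\partial_z\Big(\psi+\frac{e^{-n\psi}-1}n\Big).
\]
The last bracket is $O(\psi^2)$ and belongs to $W^{1,1}(\R^d)$, so the integral vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
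$\bullet$ \emph{A pointwise formula.} Dividing the strong form of \eqref{Pscal} by $\phi^n$ gives
\[
\Delta\psi_t+n\nabla\psi\cdot\nabla\psi_t-\phi^{1-n}\psi_t=n\,\partial_z\psi .
\]
The left-hand side is an exact time derivative. Hence
\begin{equation}\label{Zt}
Z(t)=Z(0)+n\int_0^t\partial_z\psi(s)\,ds,\qquad Z:=\Delta\psi+\frac n2|\nabla\psi|^2+\frac{\phi^{1-n}}{n-1}.
\end{equation}
Set $\mathcal Z(t)=\frac1{n-1}+\|Z(t)\|_{L^\infty}$.

$\bullet$ \emph{Use of positivity.} The function $\psi(t)$ is uniformly continuous and square integrable, so it tends to zero at infinity. Either it is nonnegative, or it attains its minimum, at a point where $\nabla\psi=0$ and $\Delta\psi\ge0$. In both cases
\begin{equation}\label{low}
0<\frac{\phi^{1-n}}{n-1}\le\mathcal Z(t)\qquad\text{on }\R^d .
\end{equation}
The positive function $\chi=\phi^{n/2}$ satisfies
\[
\Delta\chi=\frac n2\Big(Z-\frac{\phi^{1-n}}{n-1}\Big)\chi ,
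\]
so that $|\Delta\chi|\le n\mathcal Z\chi$. Proposition \ref{grad} gives $\|\nabla\psi\|_{L^\infty}\le C\mathcal Z^{1/2}$. Inserting this in \eqref{Zt}, we get
\[
\mathcal Z(t)\le\mathcal Z(0)+C\int_0^t\mathcal Z(s)^{1/2}\,ds .
\]
Therefore $\mathcal Z(t)\le C(1+t)^2$. Together with \eqref{low}, this proves the lower bound and the gradient bound in \eqref{poly}.

$\bullet$ \emph{Use of the entropy.} Suppose that $\phi(t,x)\ge2e$. By the gradient bound, $\phi(t,\cdot)\ge\phi(t,x)/e\geq2$ on the ball of center $x$ and radius $c/(1+t)$. Since $\mathcal G(s)\ge cs$ for $s\ge2$, Lemma \ref{cons} gives
\[
c\,\phi(t,x)(1+t)^{-d}\le\mathcal E .
\]
This completes \eqref{poly}, and $T^*=\infty$ follows from \eqref{critscal}.
\end{proof}

\section{Closing of the pores in finite time}
In this section we prove Theorem \ref{closing}. We assume \eqref{power} with $n>0$ and $0\le m<1$. Unless otherwise indicated, constants depend only on $\Omega$ and on the parameters in \eqref{power}. We choose the primitive
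\[
\Psi(\phi)=\int_0^\phi\frac{\xi(s)}{1-s}\,ds .
\]
It is a bijection from $[0,1[$ onto $\R_+$, with Lipschitz inverse. As long as $\psi=\Psi(\phi)$ stays in a bounded set,
\begin{equation}\label{kpsi}
k(\phi)\sim\psi^N,\qquad N=\frac n{1-m}.
\end{equation}
Moreover $1/\xi(\phi)$ is a H\"older function of $\psi$, with exponent $\mu=m$ if $m>0$ and $\mu=1$ if $m=0$.

The construction perturbs the uniform porosity $\bar\phi=\Psi^{-1}(1)$. Denote the corresponding quantities by a bar. Then $\bar H=(1-\bar\phi)(z-\frac12)$, and \eqref{E2} is solved explicitly:
\begin{equation}\label{bar}
\bar P(z)=(1-\bar\phi)\,\ell\,\frac{\sinh((z-\frac12)/\ell)}{\cosh(1/(2\ell))},\qquad\ell^2=\bar k\,\bar\xi .
\end{equation}
So the lower half of the layer compacts. We fix a point $x_0$ at height $1/4$ and set $c_0=-\bar P(1/4)/2>0$. For $\alpha\in\,]0,1/2]$ and $\delta\in\,]0,1]$, we consider the solution with datum $\phi_0=\Psi^{-1}(\psi_0)\in\mathcal U^\alpha$, where
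\[
\psi_0(x)=\delta+|x-x_0|^\alpha .
\]
Let $y(t)=X(t,x_0)$ and $\varepsilon(t)=\psi(t,y(t))>0$. By \eqref{duh},
\begin{equation}\label{eps}
\varepsilon'(t)=P(t,y(t)),\qquad\varepsilon(0)=\delta .
\end{equation}
We first show that the cusp survives for a time independent of $\delta$.

\begin{lemma}\label{cusp}
There are $\alpha_0,\beta,C>0$ with the following property. For each $\alpha\le\alpha_0$ there is $t_\alpha>0$, independent of $\delta$, such that for $t<\min(t_\alpha,T^*)$,
\begin{gather}
\varepsilon(t)+\tfrac14|x-y(t)|^\alpha\le\psi(t,x)\le\varepsilon(t)+3|x-y(t)|^\alpha,\label{shape}\\
\|p(t)\|_{C^\beta}\le C,\qquad C^{-1}|x-y(t)|^{1/2}\le k(\phi(t,x))\le C .\label{unif}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition \ref{pressure} and \eqref{Hu}, the quantities $p$, $P$, $D$ and $u$ are bounded independently of the solution. So there is $t_1>0$ such that $|y(t)-x_0|\le1/8$ and $\varepsilon(t)\le2$ for $t<\min(t_1,T^*)$. Consider the continuous nondecreasing functions
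\[
V(t)=\int_0^t\|\nabla u\|_{L^\infty},\qquad I(t)=\int_0^t[P\circ X]_\alpha .
\]
Let $t<\min(t_1,T^*)$ be such that $V(t)\le\ln2$ and $I(t)\le1/2$. Then $X(t)$ and its inverse are $2$-Lipschitz. By \eqref{duh},
\[
\big|\psi(t,X(t,x))-\varepsilon(t)-|x-x_0|^\alpha\big|\le\tfrac12|x-x_0|^\alpha,\qquad[\psi(t)\circ X(t)]_\alpha\le\tfrac32 .
\]
This gives \eqref{shape} and $[\psi(t)]_\alpha\le3$. By \eqref{kpsi},
\[
k(\phi)\sim\big(\varepsilon(t)+|x-y(t)|^\alpha\big)^N .
\]
If $\alpha N\le1/2$, the weight $k(\phi)$ therefore satisfies \eqref{weight}, with $K$ independent of $\alpha$, $\delta$ and $t$. Proposition \ref{degen} yields \eqref{unif}, with an exponent $\beta\le1/2$ that is independent of $\alpha$.

We now set $\alpha_0=\min(\beta,1/(2N))$. For $\alpha\le\alpha_0$, \eqref{unif} and \eqref{Hu} give $[P\circ X]_\alpha\le C$. Since $[\psi]_\alpha\le3$, we also have $\|D\|_{C^{\alpha\mu}}\le C$, and \eqref{lip} gives $\|\nabla u\|_{L^\infty}\le C_\alpha$. The same bounds hold at all earlier times, so
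\[
I(t)\le Ct,\qquad V(t)\le C_\alpha t .
\]
A continuity argument concludes the proof, with $t_\alpha=\min\big(t_1,\frac1{4C},\frac{\ln2}{2C_\alpha}\big)$.
\end{proof}

Next we show that the pressure at the tip of the cusp remains negative, although the permeability there may be arbitrarily small.

\begin{lemma}\label{sign}
There is $\eta\in\,]0,\alpha_0]$ such that $P(t,y(t))\le-c_0$ whenever $\alpha,\delta,t\le\eta$ and $t<\min(t_\alpha,T^*)$.
\end{lemma}

\begin{proof}
Otherwise the inequality fails along a sequence $(\alpha_i,\delta_i,s_i)\to0$ with $s_i<\min(t_{\alpha_i},T^*_i)$. We give the index $i$ to the corresponding quantities at time $s_i$. Since $u$ and $P$ are bounded, we have $y_i\to x_0$, and \eqref{duh} shows that $\psi_i(x)\to1$ for $x\ne x_0$. Thus $\phi_i\to\bar\phi$ almost everywhere. By \eqref{E1}, $H_i\to\bar H$ in $H^1$, and by \eqref{Hu} the convergence is also uniform.

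Let $q_i=p_i-\bar p$, which is bounded in $C^\beta$ by \eqref{unif}. Subtracting the two equations \eqref{E2} and testing with $q_i$, we obtain
\[
\int k_i|\nabla q_i|^2+\frac{q_i^2}{\xi_i}=\int(\bar k-k_i)\nabla\bar p\cdot\nabla q_i-\int\Big(\frac{\bar p+H_i}{\xi_i}-\frac{\bar p+\bar H}{\bar\xi}\Big)q_i .
\]
As $\nabla\bar p$ and $q_i$ are bounded, Young's inequality gives
\[
\int\frac{q_i^2}{\xi_i}\le C\int\frac{|k_i-\bar k|^2}{k_i}+C\int\Big|\frac{\bar p+H_i}{\xi_i}-\frac{\bar p+\bar H}{\bar\xi}\Big| .
\]
Both integrands on the right tend to zero almost everywhere. The first is at most $C|x-y_i|^{-1/2}$ by \eqref{unif}, so it is uniformly integrable, and the second is bounded. The right-hand side thus tends to zero.

Since $1/\xi_i\to1/\bar\xi>0$ almost everywhere, every uniform limit point of $(q_i)$ vanishes. By Ascoli's theorem, $q_i\to0$ uniformly. Therefore $P_i(y_i)\to\bar P(1/4)=-2c_0$, a contradiction.
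\end{proof}

\begin{proof}[Proof of Theorem \ref{closing}]
Take $\alpha_*=\eta$. For $\alpha\le\alpha_*$, set $\tau=\min(t_\alpha,\eta)$ and choose $\delta<\min(\eta,c_0\tau)$. By \eqref{eps} and Lemma \ref{sign},
\[
0<\varepsilon(t)\le\delta-c_0t\qquad\text{for }t<\min(\tau,T^*).
\]
Hence $T^*\le\delta/c_0<\tau$. On $[0,T^*[$ the function $\varepsilon$ decreases, and it equals $\min\psi(t)$ by \eqref{shape}. By Proposition \ref{crit}, it tends to zero as $t\to T^*$, and so does $\min\phi(t)$.
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition \ref{grad}}
By scaling we may assume that $\Lambda=1$. Then $\Delta\chi=b\chi$ with $|b|\le1$. Harnack's inequality \cite[Theorem 8.20]{GT} gives $\chi\le C_d\chi(x)$ on the unit ball $B$ centered at $x$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} then yields
\[
|\nabla\chi(x)|\le C_d\big(\sup_B\chi+\sup_B|\Delta\chi|\big)\le C_d\,\chi(x).
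\]

\subsection{Proof of Proposition \ref{degen}}
We may assume that $\|w\|_{L^\infty}+\|f\|_{L^\infty}\le1$. Set $\omega(r)=\osc_{\Omega_r(y)}w$. For $r\le r_0/4$, let $B$ be the ball of center $y$ and radius $4r$. In $B$ we write $w=h+g$, where $g\in H^1_0(B)$ solves $-\nabla\cdot(a\nabla g)=f$.

$\bullet$ \emph{The source term.} We claim that $|g|\le Cr^{3/2}$. After rescaling $B$ to the unit ball, it suffices to bound $g$ by a constant when $a\ge c|x|^{1/2}$ and $|f|\le1$. We use Stampacchia's truncation. For $l\ge0$, set $A_l=\{g>l\}$ and $F(l)=\int(g-l)_+$. Testing the equation gives $\int_{A_l}a|\nabla g|^2\le F(l)$. By the Sobolev inequality in $W^{1,1}_0$,
\[
F(l)\le C|A_l|^{1/d}\int_{A_l}|\nabla g|\le C|A_l|^{1/d}\Big(\int_{A_l}|x|^{-1/2}\Big)^{1/2}F(l)^{1/2}.
\]
Since $\int_{A_l}|x|^{-1/2}\le C|A_l|^{1-\frac1{2d}}$, we obtain $F(l)\le C|A_l|^{1+\frac3{2d}}$. Now $F'(l)=-|A_l|$ almost everywhere, and $F(0)\le C$. Hence $F$ vanishes at some $l\le C$. The same argument applies to $-g$.

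$\bullet$ \emph{Decay of the oscillation at $y$.} By \eqref{weight}, $a$ varies by a factor at most $K$ in the shell $\{r<|x-y|<4r\}$. The sphere $S=\{|x-y|=2r\}$ is connected because $d\ge2$. So Harnack's inequality holds on $S$, with a constant $C_1=C_1(d,K)$, for both $\sup_Bh-h$ and $h-\inf_Bh$. Adding the two inequalities gives
\[
\osc_Sh\le\kappa\osc_Bh,\qquad\kappa=\frac{C_1-1}{C_1+1}<1 .
\]
By the maximum principle, the same bound holds for the oscillation of $h$ inside $S$. Therefore $\omega(2r)\le\kappa\,\omega(4r)+Cr^{3/2}$. Iterating, we find $\beta_1\in\,]0,1/2]$ such that $\omega(r)\le Cr^{\beta_1}$ for all $r>0$.

$\bullet$ \emph{Conclusion.} Let $x\neq y$ and $r=|x-y|$. If $|x-x'|\ge r/4$, then
\[
|w(x)-w(x')|\le\omega(6|x-x'|)\le C|x-x'|^{\beta_1}.
\]
Suppose now that $|x-x'|<r/4$. On $\Omega_{r/2}(x)$, the weight varies by a factor at most $K$ and is at least $cr^{1/2}$. Hence \eqref{DG} gives, for some $\beta_2=\beta_2(d,K)>0$,
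\[
|w(x)-w(x')|\le C\Big(\frac{|x-x'|}r\Big)^{\beta_2}\big(\omega(2r)+r^{3/2}\big)\le C|x-x'|^{\min(\beta_1,\beta_2)} .
\]
This proves the proposition with $\beta=\min(\beta_1,\beta_2)$.

\end{document}
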